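\documentclass[twocolumn,prd,aps,nofootinbib,eqsecnum,amsfonts,amsmath,amssymb]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{Eccentricity reduction for binary black hole evolutions\\ to all post-Newtonian orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present eccentricity reduction procedures for binary black holes whose accuracy is not tied to a post-Newtonian (PN) order. The standard updates turn a measured oscillation into a correction of the initial data by means of a Newtonian, 1PN or effective-one-body model, and gain a fixed number of PN orders per trial evolution. Our first procedure needs no PN coefficients. It records the Keplerian elements and the spins along the trial, and subtracts from the initial state the part that changes sign after half an orbit. For local PN dynamics of any order, with arbitrary masses, precessing spins and radiation reaction, we prove that one trial maps an eccentricity $e$ to $O(\epsilon e^2+\epsilon^N)$, where $\epsilon=M/r$ and $N$ can be chosen freely. The PN order therefore doubles at each step: $n$ trials of fixed length take Newtonian circular data to $e=O(\epsilon^{2^{n+1}-1})$. No procedure that sees one trial and does not know the equations of motion can improve on the term $\epsilon e^2$. For nonprecessing binaries we also derive momentum correction factors that are exact in $M/r$ and include spins and radiation reaction. They replace the 1PN factors of Ramos-Buades, Husa and Pratten, which overcorrect the tangential momentum of a test mass at $r=10M$ by 17\%. All results are analytical. The quadratic rate requires that the recorded variables can be set in the initial data, and we bound the loss when a gauge transient prevents this.
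\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Since the first observation of a binary black hole merger \cite{GW150914}, the analysis of gravitational wave signals has relied on waveform models calibrated to numerical relativity (NR). Radiation reaction circularizes an isolated binary \cite{Peters}, so most of the simulations behind these models are meant to be quasicircular. The initial parameters that produce such an inspiral are not known in advance, and are usually found as follows:
\begin{itemize}
\item[\textbf{1)}] The masses, spins and separation are chosen, and the momenta or velocities are guessed. The guess can come from post-Newtonian (PN) formulas, available at 3.5PN order \cite{Healy,RHP,Ciarfella}, or from a regression on earlier simulations \cite{Tommasini}.
\item[\textbf{2)}] A trial evolution of a few orbits is performed, and the oscillation due to eccentricity is measured.
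\item[\textbf{3)}] The oscillation is converted into a correction of the initial parameters, and step two is repeated.
\end{itemize}
Each trial adds about 10\% to the cost of a simulation \cite{Tommasini}, which makes the convergence rate of this loop important.

In this paper we improve steps two and three. Our starting point is the work of Ramos-Buades, Husa and Pratten \cite{RHP}, who derived closed-form correction factors for the tangential momentum, the radial momentum and the separation. These factors are of 1PN order and linear in the eccentricity, and they contain neither spins nor radiation reaction. Whenever the response to a correction is taken from a model, the relative error of that response is the fraction of the eccentricity that survives the step. The convergence is then linear.

We show that no model is needed beyond the Newtonian definition of the orbital elements. After half an orbit the eccentric oscillation has changed sign, at leading order. The in-plane spin components, seen from the corotating frame, have also changed sign, but that change is undone by an exact symmetry of the dynamics. Eccentricity is then the only degree of freedom that alternates. We prove that this separation persists at every PN order and at every order in the eccentricity, so that subtracting the alternating part of the trial gives a quadratically small error.

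In Sec.~\ref{sec:dyn} we specify the class of equations of motion and define quasicircular data and eccentricity for generic spins. In Sec.~\ref{sec:iter} we describe the procedure and prove our main results, the error bounds \eqref{main} and \eqref{mainfit}. We then show that the quadratic term is optimal, discuss gauge transients, and derive the correction factors \eqref{factors} for nonprecessing binaries, which use only the orbital frequency. In Sec.~\ref{sec:ex} we compare with Ref.~\cite{RHP} in examples that can be solved analytically.

The closest earlier methods are the following. The iteration of Refs.~\cite{Pfeiffer,Buonanno} uses Newtonian updating formulas with a fitted radial frequency. Reference~\cite{Buonanno} recognized that spin-spin oscillations, which occur near twice the orbital frequency, must be left in place, and Ref.~\cite{Habib} made the measurement more robust with a low-pass filter and variable projection. Reference~\cite{Purrer} obtains the response of nonprecessing binaries from numerical PN or effective-one-body (EOB) evolutions, and is limited by the accuracy of that model. Reference~\cite{Tichy} adjusts the tangential momentum alone, by extrapolating between runs. When the equations of motion are known, higher-order initial data can be computed from them directly \cite{DamourNagar,Gamba}.

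The idea of initializing a system by filtering a short run of the system itself comes from meteorology \cite{LynchHuang}, and is related to the projection algorithms of Ref.~\cite{Gear}. The reflection symmetry we use is well known \cite{Boyle}, and the normal form is a standard tool of averaging theory \cite{Takens,Sanders}. To our knowledge, the resulting update for precessing binaries, its error bounds and their optimality are new.

Our conclusions, and the limitations of the analysis, are given in Sec.~\ref{sec:summary}. We report no numerical simulations.

We use units with $G=c=1$ and total mass $M=1$. The mass ratio is $q=m_2/m_1$, the symmetric mass ratio is $\eta=q/(1+q)^2$, and $\bm\chi_a=\mathbf S_a/m_a^2$, $a=1,2$, are the dimensionless spins.

\section{Post-Newtonian dynamics and quasicircular data}\label{sec:dyn}

We work in the center of mass frame. Let $\mathbf x$ be the separation vector, and let $\mathbf y$ be either the relative velocity or the canonical momentum divided by $\eta$. Given a reference separation $r_0$ we set $\epsilon=1/r_0$, and measure $\mathbf x$, $\mathbf y$ and $t$ in units of $r_0$, $r_0^{-1/2}$ and $r_0^{3/2}$. We consider any equations of motion of the form
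\begin{equation}
\dot{\mathbf x}=\mathbf y+\epsilon\,\mathbf f_x,\quad
\dot{\mathbf y}=-\frac{\mathbf x}{r^3}+\epsilon\,\mathbf f_y,\quad
\dot{\bm\chi}_a=\epsilon\,\mathbf f_a,
\label{eom}
\end{equation}
with $r=|\mathbf x|$, that satisfy two conditions:
\begin{itemize}
\item[(i)] The $\mathbf f$'s are smooth functions of $(\mathbf x,\mathbf y,\bm\chi_1,\bm\chi_2)$. They may depend on $\epsilon$, but they and their derivatives are bounded on compact sets uniformly as $\epsilon\to0$.
\item[(ii)] The equations are invariant under rotations and under the inversion $(\mathbf x,\mathbf y,\bm\chi_a)\to(-\mathbf x,-\mathbf y,\bm\chi_a)$.
\end{itemize}
These conditions hold for the PN and EOB equations at any order, with spin couplings and radiation reaction, provided that hereditary terms are represented by local expressions. In particular they hold for the system \cite{BCD} used in the PN tests of Ref.~\cite{RHP}. The procedure will not use the functions $\mathbf f$.

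We call a map $O(\epsilon^k)$ if it and each of its derivatives are bounded by a constant times $\epsilon^k$ on compact sets. All statements in which this symbol appears are for sufficiently small $\epsilon$.

\subsection{The half-orbit map}

We remove the rotations with the corotating triad $\mathbf n=\mathbf x/r$, $\mathbf b=\mathbf x\times\mathbf y/\ell$, $\mathbf t=\mathbf b\times\mathbf n$, where $\ell=|\mathbf x\times\mathbf y|$. We define
\begin{align}
z&=\frac{\ell^2}{r}-1+i\,\ell\,\mathbf n\cdot\mathbf y,\label{zdef}\\
\sigma_a&=\bm\chi_a\cdot\mathbf n-i\,\bm\chi_a\cdot\mathbf t,\qquad \chi_{ab}=\bm\chi_a\cdot\mathbf b .
\end{align}
On a Keplerian orbit the modulus of $z$ is the eccentricity and its argument is the true anomaly. The state of the binary is
\begin{equation}
w=(z,s),\qquad s=(\ell,\chi_{1b},\chi_{2b},\sigma_1,\sigma_2),
\end{equation}
in the domain $|z|<1$, $\ell>0$. It fixes the initial data up to a rotation, through
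\begin{equation}
r=\frac{\ell^2}{1+\mathrm{Re}\,z},\qquad
\mathbf y=\frac{\mathrm{Im}\,z}{\ell}\,\mathbf n+\frac{\ell}{r}\,\mathbf t .
\label{back}
\end{equation}

As the independent variable we take the orbital phase $\phi$, with $\phi=0$ initially and $\dot\phi=\Omega=|\mathbf x\times\dot{\mathbf x}|/r^2$. Equations \eqref{eom} become
\begin{equation}
\frac{dw}{d\phi}=\mathsf K w+\epsilon\,W(w),\qquad W=O(1),
\label{red}
\end{equation}
where $\mathsf K$ multiplies $z$, $\sigma_1$ and $\sigma_2$ by $i$ and annihilates the other components. We denote the flow of Eq.~\eqref{red} by $\Phi_\phi$.

The inversion in (ii) reverses $\mathbf n$ and $\mathbf t$ and preserves $\mathbf b$. It therefore acts on $w$ as the map $\Pi$ that reverses $\sigma_1$ and $\sigma_2$ and changes nothing else, and $\Pi$ commutes with $\Phi_\phi$. For a step $h=\pi+O(\epsilon)$ we define the half-orbit map $P=\Pi\circ\Phi_h$. Since $e^{\pi\mathsf K}$ reverses $z$, $\sigma_1$ and $\sigma_2$, we have
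\begin{equation}
P=\mathcal C+\epsilon\,G,\qquad \mathcal C(z,s)=(-z,s),
\label{P}
\end{equation}
with $G=O(1)$. Moreover $P^k=\Pi^k\circ\Phi_{kh}$, so all the iterates of $P$ can be read from a single evolution.

\subsection{Quasicircular data and eccentricity}\label{sec:qc}

A precessing binary has no orbits of constant separation \cite{Kidder,Buonanno}, so the target of the reduction has to be defined. We fix an integer $N_*$ larger than every other order that appears below, and write $\simeq$ for equality up to $O(\epsilon^{N_*})$. In Appendix~\ref{app:nf} we construct maps $U$ and $\mathcal S$, both equal to the identity plus $O(\epsilon)$, such that
\begin{equation}
U^{-1}\circ P\circ U\simeq\mathcal C\circ\mathcal S,\qquad
\mathcal S\circ\mathcal C=\mathcal C\circ\mathcal S .
\label{nf}
\end{equation}
We write $w=U(\tilde w)$, with $\tilde w=(\tilde z,\tilde s)$.

The set $\tilde z=0$ is the fixed set of $\mathcal C$, so $\mathcal S$ preserves it. Its image under $U$ is a graph $z=z_c(s)$, with $z_c=O(\epsilon)$, that is invariant under $P$ up to $O(\epsilon^{N_*})$. By Eq.~\eqref{P} the invariance condition reads
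\begin{equation}
2z_c(s)\simeq\epsilon\,G_z-\left[z_c(s+\epsilon\,G_s)-z_c(s)\right],
\label{inv}
\end{equation}
with $G=(G_z,G_s)$ evaluated at $(z_c(s),s)$. If two $O(\epsilon)$ solutions differ by $O(\epsilon^k)$, with $k<N_*$, their right-hand sides differ by $O(\epsilon^{k+1})$. By induction, $z_c$ is unique up to $O(\epsilon^{N_*})$.

The maps $\Pi$ and $\Phi_\phi$, for bounded $\phi$, commute with $P$ and send $O(\epsilon)$ graphs to $O(\epsilon)$ graphs. By uniqueness they preserve the graph of $z_c$ to the same accuracy. Thus $z_c$ does not depend on $h$, and it describes the family of inspirals that continues the circular Keplerian orbits. It contains the radial momentum due to radiation reaction and the oscillations forced by the spins. We call these states quasicircular, and define the eccentricity by
\begin{equation}
e(w)=|z-z_c(s)| .
\label{edef}
\end{equation}
Because $\tilde z$ vanishes on the graph and $U^{-1}$ is the identity plus $O(\epsilon)$, we have $|\tilde z|=e\,[1+O(\epsilon)]$.

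Newtonian circular data, $z=0$, have $e=O(\epsilon)$. The postcircular data of Refs.~\cite{Healy,RHP,Ciarfella} have $e=O(\epsilon^2)$ in the corresponding PN dynamics. Indeed, up to $O(\epsilon^2)$ they are the spherical orbits of the 1PN plus spin-orbit Hamiltonian \cite{BCD}, so they solve Eq.~\eqref{inv} to that order.

\section{Eccentricity reduction iteration}\label{sec:iter}

We now give two versions of the procedure for generic spins. The first uses a few samples of the trial with rational weights, and the second uses a linear fit on a window of fixed length. We then turn to correction factors for nonprecessing binaries.

\subsection{Eccentricity measurement and correction}

We choose integers $m_+,m_-\ge1$ and a real polynomial $Q(X)=\sum_kc_kX^k$ such that
\begin{equation}
\begin{split}
&(X-1)^{m_+}\ \text{divides}\ Q(X),\\
&(X+1)^{m_-}\ \text{divides}\ Q(X)-1 .
\end{split}
\label{Qcond}
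\end{equation}
Equivalently, for polynomials $g_\pm$ of degree less than $m_\pm$,
\begin{equation}
\sum_kc_k\left[g_+(k)+(-1)^kg_-(k)\right]=g_-(0).
\label{exact}
\end{equation}
For any $k_0\ge0$, a solution is $X^{k_0}(1-X)^{m_+}$ times the Taylor polynomial of degree $m_--1$ of $X^{-k_0}(1-X)^{-m_+}$ at $X=-1$. It ignores the first $k_0$ half orbits and uses $m_++m_--1$ further ones. For $k_0=0$ these are the maximally flat polynomials of filter design \cite{Herrmann}.

One iteration consists of the following steps:
\begin{enumerate}
\item[1)] Evolve the trial data $w_0$.
\item[2)] Record the state at the phases $\phi=kh$ and multiply $\sigma_1,\sigma_2$ by $(-1)^k$. This gives $w_k=P^k(w_0)$.
\item[3)] Compute $\Delta=\sum_kc_kw_k$.
\item[4)] Construct new data from $w'=w_0-\Delta$, using Eq.~\eqref{back}.
\end{enumerate}
For $k_0=0$ and $(m_-,m_+)=(2,2)$, $(3,3)$ and $(3,4)$, respectively,
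\begin{align}
\Delta&=\tfrac14\left(2w_0-3w_1+w_3\right),\\
\Delta&=\tfrac1{16}\left(8w_0-15w_1+10w_3-3w_5\right),\label{f33}\\
\Delta&=\tfrac1{32}\left(11w_0-30w_1+15w_2+20w_3\right.\nonumber\\
&\qquad\left.-15w_4-6w_5+5w_6\right).\label{f34}
\end{align}
The correction of the out-of-plane momentum, which is omitted in Ref.~\cite{RHP}, is included. In the corotating frame it appears as a change of the spin components.

\subsection{Residual eccentricity after one iteration}\label{sec:proof}

We show that under conditions (i) and (ii) the new eccentricity $e'=e(w')$ obeys
\begin{equation}
\boxed{\;e'=O\!\left(\epsilon\,e^2+\epsilon^{m_-}e+\epsilon^{m_++1}\right),\;}
\label{main}
\end{equation}
where $e=e(w_0)$. The bound is uniform for $w_0$ in compact sets, and $e$ need not be small.

We split $U$ into parts even and odd in $\tilde z$, $U_\pm=(U\pm U\circ\mathcal C)/2$, so that
\begin{equation}
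U_+=(0,\tilde s)+O(\epsilon),\qquad U_-=(\tilde z,0)+O(\epsilon).
\label{Upm}
\end{equation}
Let $E$ be the operator $Ef=f\circ\mathcal S$. It preserves parity in $\tilde z$, because $\mathcal S$ commutes with $\mathcal C$. With $d=\mathcal S(\tilde w)-\tilde w=O(\epsilon)$ we have
\begin{equation}
(E-1)f(\tilde w)=\int_0^1 d\cdot\nabla f(\tilde w+\tau d)\,\mathrm d\tau .
\end{equation}
Hence every application of $E-1$ gains one power of $\epsilon$.

By Eq.~\eqref{nf} the samples are
\begin{equation}
w_k\simeq U(\mathcal C^k\mathcal S^k\tilde w)=E^kU_++(-E)^kU_- ,
\end{equation}
where from now on all functions are evaluated at $\tilde w=U^{-1}(w_0)$. Summing with the weights $c_k$ gives
\begin{equation}
w'\simeq U_+-Q(E)U_+-\left[Q(-E)-1\right]U_- .
\label{three}
\end{equation}
We estimate the three terms in turn.
\begin{enumerate}
\item[a)] The function $U_+$ is even in $\tilde z$, and by Eq.~\eqref{Upm} its second derivatives are $O(\epsilon)$. Therefore $U_+=U(0,\tilde s)+O(\epsilon|\tilde z|^2)$.
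\item[b)] The operator $Q(E)$ contains the factor $(E-1)^{m_+}$. The $z$ component of $U_+$ is $O(\epsilon)$ and its $s$ component is $O(1)$. The corresponding components of $Q(E)U_+$ are thus $O(\epsilon^{m_++1})$ and $O(\epsilon^{m_+})$.
\item[c)] The operator $Q(-E)-1$ contains the factor $(E-1)^{m_-}$, so the last term is an $O(\epsilon^{m_-})$ map. It is odd in $\tilde z$ and vanishes at $\tilde z=0$. Its value is therefore $O(\epsilon^{m_-}|\tilde z|)$.
\end{enumerate}
Since $|\tilde z|=O(e)$, we obtain $w'=U(0,\tilde s)+(\delta z,\delta s)$ with
\begin{equation}
\begin{split}
\delta z&=O(\epsilon e^2+\epsilon^{m_-}e+\epsilon^{m_++1}),\\
\delta s&=O(\epsilon e^2+\epsilon^{m_-}e+\epsilon^{m_+}).
\end{split}
\end{equation}
The point $U(0,\tilde s)$ lies on the graph of $z_c$, whose slope is $O(\epsilon)$. Hence $e'\le|\delta z|+O(\epsilon)|\delta s|$, which proves Eq.~\eqref{main}.

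The same estimates, together with Eq.~\eqref{Upm}, give the size of the correction:
\begin{equation}
\Delta_z=O(e+\epsilon^{m_++1}),\qquad \Delta_s=O(\epsilon e+\epsilon^{m_+}).
\label{size}
\end{equation}
The step thus moves the separation, and changes $\ell$ and the spins at one order higher. If $\ell$ and the spins must keep prescribed values, one can correct $z$ alone. By Eq.~\eqref{size} this adds $O(\epsilon^2e)$ to Eq.~\eqref{main}.

As an application, consider postcircular data with generic spins, for which $e=O(\epsilon^2)$. With the weights \eqref{f34} all three terms of Eq.~\eqref{main} are $O(\epsilon^5)$. A single trial of three orbits therefore produces data that are quasicircular through 4.5PN order.

\subsection{Trials of fixed length}\label{sec:fit}

Larger values of $m_\pm$ require more samples. We now show that any order can also be reached without lengthening the trial. For this we assume that $e=O(\epsilon)$, which holds already for Newtonian circular data, and we add one condition:
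\begin{itemize}
\item[(iii)] To any given order, $\epsilon W$ is a finite sum of monomials in the spin components, with coefficients that depend on $z$ and $\ell$. A monomial of degree $d$ has a coefficient $O(\epsilon^k)$ with $k\ge\max(1,d/2)$.
\end{itemize}
This is the usual power counting for black holes. A term with $d$ spins has $k\ge\max(1,d)$ in the orbital equations and $k\ge\max(1,d-1/2)$ in the spin equations. Passing to the corotating frame multiplies terms of the first kind by at most one more spin.

We choose an integer $N\ge2$ and any fixed interval of the phase, and proceed as follows:
\begin{enumerate}
\item[A)] On that interval, fit each component of $w(\phi)$ by linear least squares to
\begin{equation}
w_{\rm fit}(\phi)=\sum_{j=0}^{N-1}\ \sum_{|n|<2N}a_{jn}\,\phi^je^{in\phi}.
\label{ansatz}
\end{equation}
\item[B)] For $z$, $\ell$ and $\chi_{ab}$, let $\Delta$ be the sum of the $a_{0n}$ with odd $n$. For $\sigma_a$, let it be the sum with even $n$.
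\item[C)] Construct new data from $w'=w_0-\Delta$.
\end{enumerate}
The fit has no nonlinear parameters. The new data satisfy
\begin{equation}
\boxed{\;e'=O\!\left(\epsilon\,e^2+\epsilon^N\right).\;}
\label{mainfit}
\end{equation}

To prove this we use the result of Appendix~\ref{app:harm}: on bounded intervals, $w(\phi)$ equals a function of the form \eqref{ansatz} up to $O(\epsilon^N)$. The basis functions are linearly independent on the fitting interval and do not depend on $\epsilon$. The fit therefore recovers the coefficients of that function up to $O(\epsilon^N)$. It follows that $w_{\rm fit}=w+O(\epsilon^N)$ on all of $[0,(2N-1)\pi]$, even where no data were taken.

Now apply the weights with $m_+=m_-=N$, $k_0=0$ and $h=\pi$ to $w_{\rm fit}$. Its samples have the form in Eq.~\eqref{exact}, and the result is exactly the $\Delta$ of step B. This $\Delta$ consequently differs by $O(\epsilon^N)$ from the one obtained by applying the same weights to the true solution. Equation \eqref{mainfit} then follows from Eq.~\eqref{main}.

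If $e=O(\epsilon^a)$ and $N\ge2a+1$, one trial gives $e'=O(\epsilon^{2a+1})$. Starting from Newtonian circular data, the eccentricity after $n$ trials is
\begin{equation}
e_n=O\!\left(\epsilon^{\,2^{n+1}-1}\right).
\label{doubling}
\end{equation}
Starting from postcircular data, the exponents are $2,5,11,\dots$. By comparison, an update whose response has a relative error of order $\epsilon^b$ adds $b$ to the exponent at each trial, even if the oscillation is measured perfectly.

\subsection{Optimality of the quadratic term}\label{sec:opt}

The term $\epsilon e^2$ cannot be removed by any procedure that uses one trial and has no further information about the dynamics. To see this, fix $0<e_0\le1/2$ and consider the two systems
\begin{equation}
\dot{\mathbf x}=\mathbf y,\quad
\dot{\mathbf y}=-\left[1\pm\epsilon\left(|z|^2-e_0^2\right)\right]\frac{\mathbf x}{r^3},\quad
\dot{\bm\chi}_a=0 .
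\end{equation}
Both satisfy (i)--(iii), uniformly in $e_0$. A Keplerian orbit with $|z|=e_0$ solves both. A procedure that sees only this trial, for however long, must return the same state $w'$ in the two cases.

The circular orbits of the two systems have real $z$ with $z=\pm\epsilon(z^2-e_0^2)$, that is,
\begin{equation}
z_c^\pm=\mp\epsilon e_0^2\left[1+O(\epsilon^2)\right].
\end{equation}
The trial has eccentricity $e=e_0[1+O(\epsilon)]$ in both. By the triangle inequality, in at least one of them
\begin{equation}
e'\ge\tfrac12|z_c^+-z_c^-|=\epsilon e^2\left[1+O(\epsilon)\right].
\end{equation}

\subsection{Initial momenta, gauge transients and noise}\label{sec:gauge}

So far we have assumed that the recorded state can be set in the initial data. Suppose instead that one sets parameters $u$, and that the recorded motion is the solution of Eq.~\eqref{red} with
\begin{equation}
w_0=T(u),\qquad T=\mathrm{id}+O(\epsilon^b),\qquad b\ge1,
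\label{T}
\end{equation}
where $T$ is unknown. The update is then $u'=u-\Delta$. Since $T(u')=w_0-\Delta+O(\epsilon^b|\Delta|)$, Eq.~\eqref{size} shows that the only change in Eqs.~\eqref{main} and \eqref{mainfit} is an additional term
\begin{equation}
O(\epsilon^b e).
\label{loss}
\end{equation}

Three cases are of interest.
\begin{enumerate}
\item[a)] The momenta are recorded along the trial, or the velocities are recorded and can be prescribed. Then $T$ is the identity and the term \eqref{loss} is absent. This is the situation in PN and EOB evolutions.
\item[b)] The velocities are recorded and converted into initial momenta with the 3.5PN Hamiltonian. If the true relation between velocity and momentum agrees with it to that order, then $b=4$.
\item[c)] The evolution begins with a gauge transient and junk radiation, as in moving puncture simulations \cite{Purrer,Tichy}. One discards this stage, using $k_0>0$ or a later fitting window, and $w_0$ is the subsequent motion continued back to $\phi=0$. Equations \eqref{eom} and \eqref{T} are then assumptions about the simulation. If they hold only with $b=1$, the convergence is linear, but the eccentricity that can be reached is still $O(\epsilon^{m_++1})$ or $O(\epsilon^N)$.
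\end{enumerate}

Finally, errors of size $\nu$ in the samples change $\Delta$ by at most $\nu\sum_k|c_k|$. The sum is $9/4$ for Eq.~\eqref{f33} and $51/16$ for Eq.~\eqref{f34}. The corresponding factor for the fit \eqref{ansatz} is finite, but it becomes large for high $N$ and short windows.

\subsection{Correction factors for nonprecessing binaries}\label{sec:aligned}

For aligned spins the expansion in $1/r$ can be avoided altogether, and one can work with the orbital frequency alone, as in Ref.~\cite{RHP}. We return to unscaled variables, with radial momentum $p$ and orbital angular momentum $L=rp_t$. Subscripts on $H$, $F$ and $A$ denote partial derivatives. The equations of motion are
\begin{equation}
\dot r=H_p,\quad \dot p=-H_r+gp,\quad \dot L=F,\quad \Omega=H_L ,
\label{ham}
\end{equation}
where $H$, $F$ and $g$ are arbitrary smooth functions of $(r,p^2,L)$. This includes the radiation reaction force of Ref.~\cite{BCD}. As in the postcircular approximation, we work to first order in $F$ and $g$.

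Let $L_c(r)$ be the angular momentum of the stable circular orbits, and let a prime denote $d/dr$ along this sequence. We define $A=H_{pp}$ and $\kappa=H_{rL}$ at $p=0$. The radial frequency obeys $\Omega_r^2=AH_{rr}$, and differentiating $H_r=0$ along the sequence gives
\begin{equation}
\kappa=-\frac{H_{rr}}{L_c'}=-\frac{\Omega_r^2}{AL_c'} .
\label{kappa}
\end{equation}
The quasicircular inspiral has $L=L_c(r)$, $\dot r=F/L_c'$ and $p=\bar p\equiv F/(AL_c')$. Linearizing Eq.~\eqref{ham} about it, we find
\begin{equation}
\begin{split}
\delta\dot r&=A\,\delta p+\bar p\,(A_r\,\delta r+A_L\,\delta L),\\
\delta\dot p&=-H_{rr}\,\delta r-\kappa\,\delta L+(g-\bar pA_r)\,\delta p,\\
\delta\dot L&=F_r\,\delta r+F_L\,\delta L,\\
\delta\Omega&=\kappa\,\delta r+H_{LL}\,\delta L+\bar pA_L\,\delta p .
\end{split}
\end{equation}

The displacements from the quasicircular state with the same angular momentum are
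\begin{equation}
\xi=\delta r-\frac{\delta L}{L_c'},\qquad
\varpi=\delta p-\bar p'\,\frac{\delta L}{L_c'} .
\label{xi}
\end{equation}
Using $(A\bar p)'=(F/L_c')'$, one finds that their equations decouple from $\delta L$:
\begin{equation}
\begin{split}
\dot\xi&=A\varpi+\left(\bar pA_r-F_r/L_c'\right)\xi,\\
\dot\varpi&=-H_{rr}\,\xi+(g-\bar pA_r)\,\varpi .
\end{split}
\label{osc}
\end{equation}
The combination $\Lambda=\delta L+F_r\varpi/H_{rr}$ obeys $\dot\Lambda=F'\Lambda/L_c'$ and does not oscillate. Since $\Omega'=\kappa+H_{LL}L_c'$, we have $\delta\Omega=\mathcal R+\Omega'\Lambda/L_c'$. The oscillating residual $\mathcal R$ and its time derivative are
\begin{equation}
\mathcal R=\kappa\,\xi+\beta\,\varpi,\qquad
\dot{\mathcal R}=\kappa A\,\varpi+\gamma\,\xi,
\label{res}
\end{equation}
with the radiation reaction coefficients
\begin{equation}
\begin{split}
\beta&=\bar pA_L+\frac{\Omega'F_r}{\kappa L_c'^2},\\
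\gamma&=\frac{\kappa'F-\kappa F_r}{L_c'}+\kappa\left(\bar pA_r+\beta L_c'\right).
\end{split}
\end{equation}

A fit of the orbital frequency provides $\mathcal R$ and $\dot{\mathcal R}$ at $t=0$, the latter including the drift of the amplitude. Inverting Eq.~\eqref{res} to first order gives
\begin{equation}
\xi=\frac{\mathcal R}{\kappa}-\frac{\beta\dot{\mathcal R}}{\kappa^2A},\qquad
\varpi=\frac{\dot{\mathcal R}}{\kappa A}-\frac{\gamma\mathcal R}{\kappa^2A}.
\label{invres}
\end{equation}
By Eq.~\eqref{xi}, both displacements are cancelled at fixed separation by $(p_t,p)\to(\lambda_tp_t,\lambda_rp)$, with
\begin{equation}
\boxed{\;\lambda_t=1+\frac{L_c'\,\xi}{L},\qquad
\lambda_r=1-\frac{\varpi-\bar p'\xi}{p}.\;}
\label{factors}
\end{equation}
They are also cancelled at fixed $p_t$ by
\begin{equation}
r\to r+\frac{L_c'\,\xi}{p_t-L_c'},\qquad
p\to p-\varpi+\frac{\bar p'p_t\,\xi}{p_t-L_c'} .
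\label{sep}
\end{equation}

The neglected terms are quadratic in $e$, or linear in $e$ and quadratic in radiation reaction. The latter are of relative 5PN order. If the coefficients are evaluated with the 3.5PN Hamiltonian and the force is known to relative 1PN order, one step leaves $O(e^2+\epsilon^4e)$. Equations \eqref{invres} and \eqref{factors} give in closed form the response that Ref.~\cite{Purrer} obtains by matching numerical model evolutions.

If we drop the radiation reaction terms and write $\mathcal R=B\cos(\Omega_rt+\Psi)$, then for $p<0$
\begin{equation}
\begin{split}
\lambda_t&=1-\frac{AL_c'^2}{L\,\Omega_r^2}\,B\cos\Psi,\\
\lambda_r&=1+\frac{L_c'}{|p|\,\Omega_r}\,B\sin\Psi .
\end{split}
\label{simple}
\end{equation}
Here $B$, $\Psi$ and $\Omega_r$ are outputs of the fit. The functions $L_c$ and $A$ already enter the postcircular momenta, and are known at 3.5PN order with spins \cite{RHP,Ciarfella}.

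\section{Eccentricity reduction for analytical examples}\label{sec:ex}

In this section we check Eq.~\eqref{simple} against the factors of Ref.~\cite{RHP}, and evaluate both of our procedures at a separation typical of NR simulations. The examples are conservative and linear in the eccentricity.

\subsection{PN example}

With hats denoting division by $\eta$, and $\hat P^2=\hat p^2+\hat L^2/r^2$, the aligned-spin Hamiltonian through 1.5PN order is \cite{BCD}
\begin{equation}
\begin{split}
\hat H={}&\frac{\hat P^2}{2}-\frac1r+\frac{3\eta-1}{8}\hat P^4
-\frac{(3+\eta)\hat P^2+\eta\hat p^2}{2r}\\
&+\frac1{2r^2}+\frac{2S_{\rm eff}\hat L}{r^3},
\end{split}
\end{equation}
where $S_{\rm eff}=[(4+3q)\chi_1+q(4q+3)\chi_2]/[4(1+q)^2]$. To this order
\begin{equation}
\begin{split}
L_c&=\eta\sqrt r\left[1+\frac2r-\frac{3S_{\rm eff}}{r^{3/2}}\right],\\
A&=\frac1\eta\left[1-\frac{7+\eta}{2r}\right],\\
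\Omega_r^2&=\frac1{r^3}\left[1+\frac{\eta-9}{r}+\frac{6S_{\rm eff}}{r^{3/2}}\right],
\end{split}
\end{equation}
and the coefficients in Eq.~\eqref{simple} become
\begin{align}
\frac{AL_c'^2}{L\,\Omega_r^2}&=\frac{r^{3/2}}4\left[1-\frac{1+3\eta}{2r}+\frac{9S_{\rm eff}}{r^{3/2}}\right],\label{pt}\\
\frac{L_c'}{\Omega_r}&=\frac{\eta r}2\left[1+\frac{5-\eta}{2r}+\frac{3S_{\rm eff}}{r^{3/2}}\right].\label{pr}
\end{align}

At 1PN order Eq.~\eqref{pt} reproduces the tangential factor of Ref.~\cite{RHP}, whose overall sign is fixed there from the sign of the residual. The spin-orbit term is absent from that factor. For equal masses with spins $0.8$ at $r=11$, this term equals $0.17$.

The radial coefficient of Ref.~\cite{RHP} is $\eta(1+1/r)/(2\sqrt r\,\Omega_0)$. It agrees with Eq.~\eqref{pr} at 1PN order if $\Omega_0$ is read as the 1PN orbital frequency. With $\Omega_0=r^{-3/2}$, as in its derivation, it leaves a fraction $(3-\eta)/(2r)$ of the radial error at each step.

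\subsection{Test-mass example}

For a test mass in the Schwarzschild spacetime, $r$ is the isotropic radius and $R=r[1+1/(2r)]^2$ is the areal radius. One has $\hat L_c=R/\sqrt{R-3}$, $\Omega_r^2=(R-6)/R^4$ and $\eta A\,(dR/dr)^2=(R-2)\sqrt{R-3}/R^{3/2}$. Therefore
\begin{align}
\frac{AL_c'^2}{L\,\Omega_r^2}&=\frac{R^{3/2}(R-2)(R-6)}{4(R-3)^2},\\
\frac{L_c'}{\Omega_r}&=\frac{\eta R^2\sqrt{R-6}}{2(R-3)^{3/2}}\left(1-\frac1{4r^2}\right).
\end{align}
At $r=10$ these equal $6.44$ and $5.98\,\eta$. The 1PN formulas of Ref.~\cite{RHP}, with $\Omega_0=r^{-3/2}$, give $7.51$ and $5.50\,\eta$. Even with a perfect measurement, each 1PN step thus leaves 17\% of the tangential error and 8\% of the radial error. Equation \eqref{simple} leaves no error at linear order.

\subsection{Choice of the sampling step}

The sampling procedure can also be solved at linear order, for any conservative nonprecessing binary near a stable circular orbit. The deviation from the circular orbit is the real part of a mode proportional to $\exp(i\phi\,\Omega_r/\Omega)$. Successive samples of the mode differ by the factor $-e^{i\theta}$, where
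\begin{equation}
\theta=h\,\Omega_r/\Omega-\pi .
\end{equation}
One iteration multiplies its amplitude by $1-Q(-e^{i\theta})$. For the weights \eqref{f33} we have $1-Q(-X)=(1-X)^3(8+9X+3X^2)/16$, and hence
\begin{equation}
\left|1-Q(-e^{i\theta})\right|\le\tfrac54|\theta|^3 .
\end{equation}

The choice $h=\pi$ is sufficient for Eq.~\eqref{main}, but it is poor at small separations: the test mass at $r=10$ has $|\theta|\approx1$. One should take $h$ close to $\pi\Omega/\Omega_r$, which is of the allowed form $\pi+O(\epsilon)$ and can be estimated from the trial. An estimate good to 2\% makes the linear factor smaller than $4\times10^{-4}$, at any stable separation. This should be compared with the factors $0.17$ and $0.08$ found above.

\section{Summary and conclusions}\label{sec:summary}

We have shown that a trial evolution contains the information needed to remove its own eccentricity at every PN order. For any local dynamics of the form \eqref{eom}, subtracting the part of the state that alternates every half orbit leaves an eccentricity $O(\epsilon e^2)$, up to terms of as high an order as desired. Precession, spin-induced oscillations and radiation reaction do not have to be modeled. The PN order of the residual eccentricity doubles with each trial, whereas updates based on a fixed model raise it by a fixed amount. The quadratic term is optimal for a single trial of unknown dynamics.

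For nonprecessing binaries we have replaced the 1PN correction factors of Ref.~\cite{RHP} by Eqs.~\eqref{factors} and \eqref{sep}, which involve no expansion in $M/r$ and include spins and first-order radiation reaction. Their conservative form, Eq.~\eqref{simple}, needs only quantities that are already computed when setting up and fitting a trial.

Our results concern equations of motion for two bodies, and have three limitations when applied to NR. First, we have not derived the map \eqref{T} from the Einstein equations. If the initial transient makes it differ from the identity at low order, the convergence is linear, and the same effect limits the factors \eqref{factors}. Second, the bounds for generic spins are asymptotic in $\epsilon$, with constants that grow with the order and that we have not estimated. They do not establish the gain for a strongly precessing binary at $r\approx10M$. Third, numerical noise restricts the usable order, particularly for the fit on a short window. The reduction in the number of trials achievable in a given code therefore remains to be measured.

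\appendix

\section{Normal form of the half-orbit map}\label{app:nf}

We prove Eq.~\eqref{nf} by the usual order-by-order elimination \cite{Takens,Sanders}. Suppose that $P_j=\mathcal C+O(\epsilon)$ commutes with $\mathcal C$ up to $O(\epsilon^j)$. By Eq.~\eqref{P} this holds for $j=1$ with $P_1=P$. We write
\begin{equation}
P_j=Y+\epsilon^jZ,\qquad Y=\tfrac12\left(P_j+\mathcal C\circ P_j\circ\mathcal C\right).
\end{equation}
Since $\mathcal C$ is linear and $\mathcal C^2=1$, the map $Y=\mathcal C+O(\epsilon)$ commutes with $\mathcal C$, while $Z=O(1)$ satisfies $Z\circ\mathcal C=-\mathcal CZ$.

Let $V_j=\mathrm{id}-\tfrac12\epsilon^j\mathcal CZ$, so that $V_j^{-1}=\mathrm{id}+\tfrac12\epsilon^j\mathcal CZ+O(\epsilon^{j+1})$. The derivative of $Y$ is $\mathcal C+O(\epsilon)$, which gives
\begin{equation}
P_j\circ V_j=Y+\tfrac12\epsilon^jZ+O(\epsilon^{j+1}).
\end{equation}
Composing with $V_j^{-1}$ we obtain
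\begin{equation}
\begin{split}
P_{j+1}&\equiv V_j^{-1}\circ P_j\circ V_j\\
&=Y+\tfrac12\epsilon^j\left(Z+\mathcal CZ\circ\mathcal C\right)+O(\epsilon^{j+1})\\
&=Y+O(\epsilon^{j+1}).
\end{split}
\end{equation}
Thus $P_{j+1}$ commutes with $\mathcal C$ up to $O(\epsilon^{j+1})$.

We stop at $j=N_*$, and set $U=V_1\circ\dots\circ V_{N_*-1}$ and $\mathcal S=\mathcal C\circ Y$, with $Y$ the commuting part of $P_{N_*}$. Only finitely many maps are composed, each within $O(\epsilon)$ of the identity or of $\mathcal C$. They are therefore defined on any given compact subset of the domain once $\epsilon$ is small.

\section{Harmonic content of the trial}\label{app:harm}

We show that under (i)--(iii), and for $e=O(\epsilon)$, the solution has the form \eqref{ansatz} up to $O(\epsilon^N)$ on bounded intervals of $\phi$. Let $w_0=(z_0,s_0)$ and write $w=w_K+\delta$, where $w_K=e^{\mathsf K\phi}(0,s_0)$. Since $z_0=O(\epsilon)$, Eq.~\eqref{red} gives $\delta=O(\epsilon)$ and
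\begin{equation}
\delta(\phi)=e^{\mathsf K\phi}(z_0,0)+\int_0^\phi e^{\mathsf K(\phi-\psi)}\,\epsilon W(w_K+\delta)\,\mathrm d\psi .
\label{duhamel}
\end{equation}

We say that $a\,\phi^je^{in\phi}$ is a term of weight $k\ge1$ if $a=O(\epsilon^k)$, $j\le k$ and $|n|\le2k$. Weights add under multiplication. Along $w_K$ only the $\sigma_a$ vary, and they are proportional to $e^{i\phi}$. By (iii), the Taylor coefficients of $\epsilon W$ at $w_K$ are therefore finite sums of such terms with $j=0$, up to any prescribed order.

Suppose that $\delta$ is a finite sum of weighted terms up to $O(\epsilon^\nu)$. This is true for $\nu=1$, with the empty sum. Inserting the sum in the Taylor expansion shows that $\epsilon W(w_K+\delta)$ is, up to $O(\epsilon^{\nu+1})$, a finite sum of terms in which weight $k$ comes with $j\le k-1$.

The eigenvalues of $\mathsf K$, as a real linear map, are $0$ and $\pm i$. The integral in Eq.~\eqref{duhamel} therefore raises $j$ by at most one, and introduces no new harmonics other than $n=0,\pm1$. The first term of Eq.~\eqref{duhamel} has weight one. Hence the statement holds with $\nu+1$ in place of $\nu$.

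At $\nu=N$ we discard the terms of weight $k\ge N$, which are $O(\epsilon^N)$. The remaining terms, and $w_K$ itself, have $j<N$ and $|n|<2N$, as claimed.

\begin{thebibliography}{99}

\bibitem{GW150914} B.~P. Abbott \emph{et al.}, Phys. Rev. Lett. \textbf{116}, 061102 (2016).

\bibitem{Peters} P.~C. Peters, Phys. Rev. \textbf{136}, B1224 (1964).

\bibitem{Healy} J. Healy, C.~O. Lousto, H. Nakano, and Y. Zlochower, Class. Quantum Grav. \textbf{34}, 145011 (2017), arXiv:1702.00872.

\bibitem{RHP} A. Ramos-Buades, S. Husa, and G. Pratten, Phys. Rev. D \textbf{99}, 023003 (2019), arXiv:1810.00036.

\bibitem{Ciarfella} A. Ciarfella, J. Healy, C.~O. Lousto, and H. Nakano, arXiv:2406.11564 (2024).

\bibitem{Tommasini} V. Tommasini, N.~L. Vu, M.~A. Scheel, and S.~A. Teukolsky, arXiv:2604.22021 (2026).

\bibitem{Pfeiffer} H.~P. Pfeiffer, D.~A. Brown, L.~E. Kidder, L. Lindblom, G. Lovelace, and M.~A. Scheel, Class. Quantum Grav. \textbf{24}, S59 (2007).

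\bibitem{Buonanno} A. Buonanno, L.~E. Kidder, A.~H. Mrou\'e, H.~P. Pfeiffer, and A. Taracchini, Phys. Rev. D \textbf{83}, 104034 (2011), arXiv:1012.1549.

\bibitem{Habib} S. Habib, M.~A. Scheel, and S.~A. Teukolsky, arXiv:2410.05531 (2024).

\bibitem{Purrer} M. P\"urrer, S. Husa, and M. Hannam, Phys. Rev. D \textbf{85}, 124051 (2012), arXiv:1203.4258.

\bibitem{Tichy} W. Tichy and P. Marronetti, Phys. Rev. D \textbf{83}, 024012 (2011), arXiv:1010.2936.

\bibitem{DamourNagar} T. Damour and A. Nagar, Phys. Rev. D \textbf{77}, 024043 (2008).

\bibitem{Gamba} R. Gamba, arXiv:2610.30064 (2026).

\bibitem{LynchHuang} P. Lynch and X.-Y. Huang, Mon. Weather Rev. \textbf{120}, 1019 (1992).

\bibitem{Gear} C.~W. Gear, T.~J. Kaper, I.~G. Kevrekidis, and A. Zagaris, SIAM J. Appl. Dyn. Syst. \textbf{4}, 711 (2005).

\bibitem{Boyle} L. Boyle, M. Kesden, and S. Nissanke, Phys. Rev. Lett. \textbf{100}, 151101 (2008).

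\bibitem{Takens} F. Takens, \emph{Forced oscillations and bifurcations}, Commun. Math. Inst. Rijksuniv. Utrecht \textbf{3}, 1 (1974).

\bibitem{Sanders} J.~A. Sanders, F. Verhulst, and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed. (Springer, New York, 2007).

\bibitem{BCD} A. Buonanno, Y. Chen, and T. Damour, Phys. Rev. D \textbf{74}, 104005 (2006).

\bibitem{Kidder} L.~E. Kidder, Phys. Rev. D \textbf{52}, 821 (1995).

\end{thebibliography}

\end{document}
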